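\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sd}{\smallsetminus}

\begin{document}

\title[The range of the dimension functor]{Refinement in dimension monoids\\
and the range of the dimension functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dimension monoid $\Dim L$ of every lattice $L$ is a
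refinement monoid. This was known for modular lattices and for lattices
without infinite bounded chains, and it solves a problem raised by F.~Wehrung
in 1998. We also find the exact range of cardinalities in which the converse
holds:
\begin{enumerate}
\item Every countable conical refinement monoid is the dimension monoid of a
countable modular lattice.
\item There is a conical refinement monoid of cardinality $\aleph_1$ that is
not the dimension monoid of any lattice.
\end{enumerate}
The monoid in (2) is not isomorphic to $V(R)$ for any von Neumann regular
ring~$R$. The previous counterexamples, for lattices as well as for regular
rings, have at least $\aleph_2$ elements.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{dimension monoid} $\Dim L$ of a lattice $L$, introduced by
F.~Wehrung in \cite{WDim}, is the commutative monoid with generators
$\Delta(a,b)$, for $a\leq b$ in $L$, and relations
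\begin{itemize}
\item[(D0)] $\Delta(a,a)=0$;
\item[(D1)] $\Delta(a,c)=\Delta(a,b)+\Delta(b,c)$, for $a\leq b\leq c$;
\item[(D2)] $\Delta(a\wedge b,a)=\Delta(b,a\vee b)$.
\end{itemize}
It is always conical. Its maximal semilattice quotient is the semilattice of
compact congruences of $L$, and the construction includes both von Neumann's
dimension in continuous geometries and the nonstable K-theory of regular
rings. In this paper we ask which monoids are of the form $\Dim L$.

\subsection*{Arbitrary lattices}
Wehrung proved that $\Dim L$ is a refinement monoid if $L$ is modular
\cite[Theorem~5.4]{WDim}, or if $L$ has no infinite bounded chains
\cite[Corollary~7.8]{WDim}. Further computations under chain conditions can be
found in \cite{WJoin}. The general case is \cite[Problem~3]{WDim}; it is
recorded as open in \cite{WAvoid}, and we know of no later solution. We remove
all assumptions on $L$.

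\begin{thmA}
The dimension monoid of every lattice is a refinement monoid.
\end{thmA}

The proof in the modular case rests on the Schreier Refinement Theorem. In an
arbitrary lattice, Schreier's construction leaves error terms, each of them the
dimension of the critical edge of a pentagon. Such a term is absorbed by the
neighboring edges. Our main observation (Lemma~\ref{L:pentagon}) is that it
can be split along any subdivision of those edges, in such a way that each
part is absorbed by the corresponding piece. The errors can then be
distributed among the entries of a refinement matrix.

\subsection*{Countable monoids}
Conversely, \cite[Problem~4]{WDim} asks whether every conical refinement
monoid is the dimension monoid of a modular lattice, and the countable case is
singled out there as open. Positive answers are known for positive cones of
dimension groups with at most $\aleph_1$ elements (see \cite{WAvoid}). They are
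also known for the monoids that have been realized by regular rings, such as
the finitely generated ones \cite{ABP} and the countable super adaptable ones
\cite{ABCPV}. We settle the whole countable case.

\begin{thmB}
Every countable conical refinement monoid is isomorphic to $\Dim L$ for some
countable modular lattice $L$ with zero.
\end{thmB}

Hence \emph{a countable commutative monoid is a dimension monoid if and only
if it is conical and has refinement}. We start from H.~Dobbertin's measures on
Boolean algebras \cite{Dobb}, as does Wehrung's representation of these
monoids by equidecomposability types \cite{WBook}. We then turn
measure-preserving isomorphisms into projectivities by a sequence of gluings.
Forcing projectivities by inserting diamonds into a product of chains is a
familiar device in the study of congruence lattices, see \cite{FGS}.

\subsection*{Uncountable monoids and regular rings}
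Wehrung found conical refinement monoids of cardinality $\aleph_2$ that are
not of the form $V(R)$ with $R$ regular \cite{WNon}, and later some that are not
of the form $\Dim L$ \cite{WAvoid}; the recent account \cite{ABCPV} still
quotes the bound $\aleph_2$ for rings. We lower both bounds to $\aleph_1$. For
lattices this is optimal, by Theorem~B.

\begin{thmC}
In every uncountable cardinality there is a stably finite, unperforated,
conical refinement monoid with order-unit that is isomorphic neither to
$\Dim L$ for any lattice $L$, nor to $V(R)$ for any von Neumann regular
ring $R$.
\end{thmC}

The counterexample of \cite{WAvoid} is not even the image of a dimension monoid
under a V-homomorphism. Dobbertin's results \cite{Dobb} exclude such an
obstruction in cardinality $\aleph_1$. Ours is instead a lattice-theoretical
version of the index map $K_1(R/I)\to K_0(I)$. As in \cite{WNon,WAvoid}, the
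final contradiction comes from a free set argument.

\section*{Notation and terminology}

All monoids are commutative and carry their algebraic preordering: $\xi\leq\eta$
if $\xi+\zeta=\eta$ for some $\zeta$. We write $\xi\ll\eta$ for $\xi+\eta=\eta$.
Note that $\xi\ll\eta\leq\zeta$ implies $\xi\ll\zeta$, and that
$\{\xi\mid\xi\ll\eta\}$ is a submonoid. A monoid is \emph{conical} if
$\xi\leq0$ implies $\xi=0$, \emph{stably finite} if $\xi\ll\eta$ implies
$\xi=0$, and \emph{unperforated} if $n\xi\leq n\eta$ with $n>0$ implies
$\xi\leq\eta$. It is a \emph{refinement monoid} if, whenever
$\alpha_0+\alpha_1=\beta_0+\beta_1$, there are $\zeta_{ij}$ with
$\alpha_i=\zeta_{i0}+\zeta_{i1}$ and $\beta_j=\zeta_{0j}+\zeta_{1j}$.

Rings are unital, and $V(R)$ is the monoid of isomorphism classes of finitely
generated projective right $R$-modules. A \emph{measure} on a lattice $L$ is a
monoid-valued map $m(a,b)$, for $a\leq b$, that satisfies (D0)--(D2). We identify
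it with the homomorphism it induces on $\Dim L$.

Intervals are closed, and $\Delta(P)$ stands for $\Delta(p,q)$ if $P=[p,q]$. A
\emph{word} $w$ is a finite unordered family of intervals of $L$, its
\emph{members}. Its \emph{value} $\Delta(w)$ is the sum of the $\Delta(P)$ over
the members $P$. We denote the union of two words by $ww'$. By the definition
of $\Dim L$, two words have the same value if and only if they are connected
by finitely many of the following \emph{moves}:
\begin{itemize}
\item[(M0)] insert or delete a one-element interval;
\item[(M1)] cut a member $[p,q]$ into $[p,b]$ and $[b,q]$, or concatenate
these two;
\item[(M2)] replace a member $[a\wedge b,a]$ by its transpose $[b,a\vee b]$, or
conversely.
\end{itemize}
A \emph{subdivision} of $[p,q]$ is a word $([x_i,x_{i+1}]\mid i<n)$, where
$p=x_0\leq\dots\leq x_n=q$. Its members are called \emph{pieces}. A subdivision
of a word is obtained by subdividing each member.

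We use freely that $\Dim$ is a functor preserving direct limits and finite
products, and that dualizing $L$ does not change $\Dim L$
\cite[Propositions~1.4 and~1.5]{WDim}.

\section{The refinement property}\label{S:Ref}

Throughout this section $L$ is an arbitrary lattice. For $x\leq y$ and $b$ in
$L$, put
\[
D(x,y;b)=\Delta\bigl(x\vee(y\wedge b),\,y\wedge(x\vee b)\bigr).
\]
This element vanishes if $L$ is modular. Applying (D1) to the chain
$x\leq x\vee(y\wedge b)\leq y\wedge(x\vee b)\leq y$, and (D2) to its two outer
pieces, we obtain the identity \cite[Lemma~1.7]{WDim}
\begin{equation}\label{E:basic}
\Delta(x,y)=\Delta(x\wedge b,y\wedge b)+\Delta(x\vee b,y\vee b)+D(x,y;b).
\end{equation}

\subsection*{Splitting a pentagon}

\begin{lemma}\label{L:pentagon}
Let $c\leq a$ and $b$ in $L$ satisfy $a\wedge b=c\wedge b$ and
$a\vee b=c\vee b$. Let $(P_i\mid i<n)$ be a subdivision either of
$[a\wedge b,c]$ or of $[a,a\vee b]$. Then there are elements
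$\xi_i\ll\Delta(P_i)$ such that $\Delta(c,a)=\sum_{i<n}\xi_i$.
\end{lemma}

\begin{proof}
By duality, we may assume that $P_i=[x_i,x_{i+1}]$ with
$a\wedge b=x_0\leq\dots\leq x_n=c$. Put $y_i=(x_i\vee b)\wedge a$. The $y_i$
increase from $y_0=a\wedge b$ to $y_n=a$, and $x_i\leq y_i$. Hence
$\Delta(c,a)$ is the sum of the elements
\[
\xi_i=\Delta(c\vee y_i,c\vee y_{i+1}),\qquad i<n.
\]
Fix $i$ and put $r=y_{i+1}\wedge(c\vee y_i)$. By (D2),
$\xi_i=\Delta(r,y_{i+1})$. Every element $z$ with
$x_{i+1}\vee y_i\leq z\leq y_{i+1}$ satisfies
\[
z\wedge(x_i\vee b)=y_i\quad\text{and}\quad z\vee(x_i\vee b)=x_{i+1}\vee b.
\]
Thus $\Delta(y_i,z)$ equals $\varepsilon=\Delta(x_i\vee b,x_{i+1}\vee b)$ for
every such $z$. This applies to $z=r$ and to $z=y_{i+1}$, so
\[
\varepsilon=\Delta(y_i,y_{i+1})=\Delta(y_i,r)+\Delta(r,y_{i+1})
=\varepsilon+\xi_i.
\]
Since $\varepsilon\leq\Delta(P_i)$ by \eqref{E:basic}, we get
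$\xi_i\ll\Delta(P_i)$.
\end{proof}

\begin{definition}
Let $\gamma,\delta\in\Dim L$. An interval is \emph{subordinate} to
$\{\gamma,\delta\}$ if it has a subdivision in which every piece $P$ satisfies
$\Delta(P)\leq\gamma$ or $\Delta(P)\leq\delta$.
\end{definition}

\begin{lemma}\label{L:subord}
If $\Delta(w)=\gamma+\delta$, then every subinterval of a member of $w$ is
subordinate to $\{\gamma,\delta\}$.
\end{lemma}

\begin{proof}
The class of subordinate intervals contains the one-element intervals and is
closed under concatenation. By \eqref{E:basic}, if it contains $[p,q]$, then
it contains $[p\wedge b,q\wedge b]$ and $[p\vee b,q\vee b]$ for every $b$. So
it is closed under subintervals and transposes. Therefore the moves preserve
the property that all members of a word are subordinate. This property holds
for $w_\gamma w_\delta$, where $w_\gamma$ and $w_\delta$ are any words of values
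$\gamma$ and $\delta$.
\end{proof}

\subsection*{Proof of Theorem A}
Let $\alpha_0+\alpha_1=\gamma+\delta$ in $\Dim L$, and consider the submonoid
\[
N=\{\xi+\eta\mid\xi\ll\gamma\text{ and }\eta\ll\delta\}.
\]
Let $x\leq y$ and $b$ be elements of $L$, and put $c=x\vee(y\wedge b)$ and
$a=y\wedge(x\vee b)$. Then $a\wedge b=c\wedge b=y\wedge b$ and
$a\vee b=c\vee b=x\vee b$. Hence, by Lemma~\ref{L:pentagon},
\begin{equation}\label{E:error}
\begin{gathered}
D(x,y;b)\in N\text{ as soon as one of the intervals}\\
[y\wedge b,\,x\vee(y\wedge b)],\quad[y\wedge(x\vee b),\,x\vee b]\quad
\text{is subordinate to }\{\gamma,\delta\}.
\end{gathered}
\end{equation}

Call a word \emph{good} if it has a subdivision whose pieces can be colored
$0$ and $1$ in such a way that
\[
\alpha_k\in\sum\bigl(\Delta(P)\mid P\text{ has color }k\bigr)+N,
\qquad\text{for }k=0,1.
\]

\begin{claim}
A move applied to a good word of value $\gamma+\delta$ yields a good word.
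\end{claim}

\begin{proof}[Proof of Claim]
This is clear for (M0) and for concatenation. Each remaining move concerns one
member $J$ and an element $b$. Let $x_0\leq\dots\leq x_n$ be the chain that
defines the colored subdivision of $J$. We use the chains $(x_i\wedge b)_i$ and
$(x_i\vee b)_i$, giving to $[x_i\wedge b,x_{i+1}\wedge b]$ and
$[x_i\vee b,x_{i+1}\vee b]$ the color of $[x_i,x_{i+1}]$.

\emph{Case 1. $J=[p,q]$ is cut at $b$.} The two chains subdivide $[p,b]$ and
$[b,q]$. For $x=x_i$ and $y=x_{i+1}$, both intervals in \eqref{E:error} lie
in~$J$.

\emph{Case 2. $J=[a\wedge b,a]$ is replaced by $[b,a\vee b]$.} The first chain
is constant and the second subdivides $[b,a\vee b]$. The first interval in
\eqref{E:error} is $[a\wedge b,x_i]$, which lies in~$J$.

\emph{Case 3. $J=[a,a\vee b]$ is replaced by $[a\wedge b,b]$.} The second chain
is constant and the first subdivides $[a\wedge b,b]$. The second interval in
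\eqref{E:error} is $[x_{i+1},a\vee b]$, which lies in~$J$.

In all cases $D(x_i,x_{i+1};b)\in N$, by Lemma~\ref{L:subord} and
\eqref{E:error}. By \eqref{E:basic}, the old sum of color $k$ is therefore the
new sum of color $k$ plus an element of $N$. So the new word is good.
\end{proof}

Choose words $w_0$, $w_1$, $w_\gamma$, $w_\delta$ of values $\alpha_0$,
$\alpha_1$, $\gamma$, $\delta$. The word $w_0w_1$ is good, so by the Claim
$w_\gamma w_\delta$ is good. This gives decompositions
$\gamma=\gamma_0+\gamma_1$ and $\delta=\delta_0+\delta_1$, and elements
$\xi_k\ll\gamma$ and $\eta_k\ll\delta$, such that
$\alpha_k=\gamma_k+\delta_k+\xi_k+\eta_k$ for $k=0,1$. Then
\[
\begin{array}{c|cc}
 &\gamma&\delta\\ \hline
\alpha_0&\gamma_0+\xi_0&\delta_0+\eta_0\\
\alpha_1&\gamma_1+\xi_1&\delta_1+\eta_1
\end{array}
\]
is a refinement matrix. \qed

\section{Representation of countable refinement monoids}\label{S:Count}

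In this section we fix a countable conical refinement monoid $M$. We first
describe $M$ by a measure on a generalized Boolean algebra. We then build a
modular lattice in which any two elements of equal measure acquire the same
dimension.

\subsection*{V-measures}
A \emph{V-measure} on a generalized Boolean algebra $A$ is a map
$\mu\colon A\to M$ with the following properties: it vanishes only at $0$; it is
additive on disjoint joins; and whenever $\mu(x)=\xi+\eta$, the element $x$ is a
disjoint join of elements of measures $\xi$ and $\eta$. We shall use the
following result, whose uniqueness part is Vaught's back-and-forth theorem.

\begin{theorem}[Dobbertin \cite{Dobb}; see also \cite{WBook}]\label{T:Dobb}
For every $\xi\in M$ there is a countable Boolean algebra $A_\xi$ with a
V-measure $\mu\colon A_\xi\to M$ such that $\mu(1)=\xi$. It is unique up to
measure-preserving isomorphism.
\end{theorem}

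Let $B$ be the weak direct product of the $A_\xi$, each repeated $\omega$
times, and let $\mu\colon B\to M$ be the sum of the measures of the
coordinates. By refinement in $M$, this is a V-measure. Moreover:
\begin{itemize}
\item[(B1)] For all $a\in B$ and $\xi\in M$, there is $b\in B$ disjoint from $a$
with $\mu(b)=\xi$.
\item[(B2)] If $\mu(a)=\mu(b)$, then there is a measure-preserving isomorphism
from $[0,a]$ onto $[0,b]$.
\end{itemize}
The first property is clear and the second follows from
Theorem~\ref{T:Dobb}. We regard $\mu$ as a measure on the lattice $B$, by
$\mu(x,y)=\mu(y\sd x)$.

\subsection*{Two constructions of modular lattices}
Suppose that a principal filter of a bounded modular lattice $L_0$ is
identified with a principal ideal of a bounded modular lattice $L_1$. The
\emph{gluing} $L=L_0\cup L_1$ is then a modular lattice in which $L_0$ is an
ideal and $L_1$ is a filter \cite{HaDi}.

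\begin{lemma}\label{L:glue}
The images of $\Dim L_0$ and $\Dim L_1$ generate $\Dim L$. If $m_0$ and $m_1$
are $M$-valued measures on $L_0$ and $L_1$ that agree on $L_0\cap L_1$, then
they extend to a measure on $L$.
\end{lemma}

\begin{proof}
Let $q$ be the top of $L_0$. The first assertion follows from \eqref{E:basic}
with $b=q$. For the second, put
\[
m(x,y)=m_0(x\wedge q,y\wedge q)+m_1(x\vee q,y\vee q).
\]
This map satisfies (D0) and (D1), and it extends $m_0$. It also extends $m_1$,
by \eqref{E:basic} applied in $L_1$. So it remains to check (D2) for a pair
$x\in L_0$, $y\in L_1$, in both orders. Put $y'=y\wedge q$. Then
$x\wedge y=x\wedge y'$ and, by modularity, $(x\vee y)\wedge q=x\vee y'$.
Therefore
\begin{align*}
m(x\wedge y,y)&=m_0(x\wedge y',y')+m_1(q,y\vee q)\\
&=m_0(x,x\vee y')+m_1(q,y\vee q)=m(x,x\vee y),\\
m(x\wedge y,x)&=m_0(x\wedge y',x)=m_0(y',x\vee y')=m(y,x\vee y).\qedhere
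\end{align*}
\end{proof}

Next, let $T$ be the lattice obtained from the product of chains
$\{0,1,2,3\}^2$ by inserting one new element into each of the five unit squares
whose least elements are
\[
(0,1),\quad(1,0),\quad(1,1),\quad(1,2),\quad(2,1),
\]
so that these squares become diamonds. The join (resp., meet) of two
incomparable elements of $T$ is computed by first replacing each new element
by the top (resp., bottom) of its square. One sees from this that the height
function $h$ of $T$ satisfies $h(s)+h(t)=h(s\wedge t)+h(s\vee t)$, so $T$ is
modular. The diamond at $(i,j)$ makes the $i$th edge of the first chain
projective to the $j$th edge of the second. Hence all prime intervals of $T$
are projective to each other. The ideal $T_0$ below $(1,1)$ and the filter $T_1$
above $(2,2)$ are both four-element Boolean lattices.

Let $A$ be a principal ideal of $B$. We identify its elements with the clopen
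subsets of its Stone space, and we denote by $T[A]$ the lattice of all locally
constant maps from that space to $T$. It is countable and modular. It carries
the measure
\[
m_T(f,g)=\sum_{k=0}^{6}k\,\mu\bigl(\{h\circ g-h\circ f=k\}\bigr).
\]
For $t\in T$ and $x\in A$, let $t\cdot x$ be the map with value $t$ on $x$ and
zero elsewhere. As $t\mapsto t\cdot x$ is a lattice homomorphism, the element
\[
\varepsilon(x)=\Delta(s\cdot x,t\cdot x)\in\Dim T[A]
\]
is the same for all prime intervals $[s,t]$ of $T$. Clearly
$m_T(\varepsilon(x))=\mu(x)$. If $f\leq g$ take constant values $f_j\leq g_j$ on
the blocks $x_j$ of a finite clopen partition, then the decomposition of $T[A]$
as a product over these blocks gives
$\Delta(f,g)=\sum_j(h(g_j)-h(f_j))\,\varepsilon(x_j)$. We obtain the following.

\begin{lemma}\label{L:gadget}
The elements $\varepsilon(x)$ generate $\Dim T[A]$. The principal ideal $T_0[A]$
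and the principal filter $T_1[A]$ are both isomorphic to $A\times A$. In each of
them, the interval from the least element to $(x,y)$ has value
$\varepsilon(x)+\varepsilon(y)$ in $\Dim T[A]$.\qed
\end{lemma}

\subsection*{The direct limit}

\begin{definition}
A \emph{stage} over $a\in B$ is a triple $(L,m,e)$, where $L$ is a countable
bounded modular lattice, $m$ is an $M$-valued measure on $L$, and $e$ is an
isomorphism from $[0,a]$ onto a principal filter of $L$, such that the elements
\[
d(x)=\Delta(e(0),e(x)),\qquad x\leq a,
\]
generate $\Dim L$ and satisfy $m(d(x))=\mu(x)$. A stage $(L',m',e')$ over
$a'\geq a$ \emph{extends} it if $L$ is an ideal of $L'$, $m'$ extends $m$, and
the natural map $\Dim L\to\Dim L'$ sends $d(x)$ to $d'(x)$ for all $x\leq a$.
\end{definition}

Note that $\Delta(e(x),e(y))=d(y\sd x)$ for $x\leq y\leq a$. In particular, $d$
is additive on disjoint joins.

\begin{lemma}\label{L:stage}
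Let $(L,m,e)$ be a stage over $a$.
\begin{itemize}
\item[\rm(i)] It extends to a stage over any $a'\geq a$.
\item[\rm(ii)] If $b_0,b_1\leq a$ are disjoint and $\mu(b_0)=\mu(b_1)$, then it
extends to a stage over $a$ in which $d'(b_0)=d'(b_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $L'=L\times[0,a'\sd a]$, with the sum of the measures $m$ and $\mu$,
and put $e'(x)=(e(x\wedge a),x\sd a)$. Identify $L$ with $L\times\{0\}$.

(ii) Put $A=[0,b_0]$ and $c=a\sd(b_0\vee b_1)$. By (B2), there is a
measure-preserving isomorphism $\varphi\colon[0,b_1]\to A$. The map
\[
x\mapsto\bigl(x\wedge b_0,\ \varphi(x\wedge b_1),\ x\wedge c\bigr)
\]
is an isomorphism from $[0,a]$ onto $A\times A\times[0,c]$. Let
$G=T[A]\times[0,c]$, with the sum of the measures $m_T$ and $\mu$. By
Lemma~\ref{L:gadget}, we get isomorphisms $e_0$ and $e_1$ from $[0,a]$ onto a
principal ideal and a principal filter of $G$, respectively. In
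$\Dim G=\Dim T[A]\times\Dim[0,c]$ they satisfy, for $k=0,1$,
\[
\Delta(e_k(0),e_k(x))=
\bigl(\varepsilon(x\wedge b_0)+\varepsilon(\varphi(x\wedge b_1)),\
\Delta(0,x\wedge c)\bigr).
\]
The right-hand side does not depend on $k$, has measure $\mu(x)$, and takes the
same value at $x=b_0$ and $x=b_1$. Furthermore, these elements generate $\Dim G$.

Let $L'$ be the gluing of $L$ and $G$ obtained by identifying $e(x)$ with
$e_0(x)$. The two measures agree on the overlap, so by Lemma~\ref{L:glue} they
extend to a measure $m'$. By the same lemma and the preceding paragraph,
$(L',m',e_1)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
Enumerate the pairs of disjoint elements of $B$ of equal measure. By (B1),
every element of $B$ occurs in such a pair. Start from the one-element stage
over $0$. Apply parts (i) and (ii) of Lemma~\ref{L:stage} alternately, so as to
treat every pair, and let $L$ be the union of the resulting chain of lattices.
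It is a countable modular lattice with zero.

Passing to the direct limit, we obtain a homomorphism $m\colon\Dim L\to M$ and
a map $d\colon B\to\Dim L$ with $m\circ d=\mu$. The map $d$ is additive on
disjoint joins, and its range generates $\Dim L$. If $\mu(a)=\mu(b)$, choose $c$
of the same measure and disjoint from $a\vee b$; then $d(a)=d(c)=d(b)$. So the
rule $\psi(\mu(a))=d(a)$ defines a map $\psi\colon M\to\Dim L$, which is a
homomorphism by (B1). It is surjective, and $m\circ\psi$ is the identity of
$M$. Hence $\psi$ is an isomorphism.
\end{proof}

\section{An uncountable refinement monoid}\label{S:Mon}

We now construct the monoid of Theorem~C. Let $X$ be an uncountable set and let
$\cB$ be the Boolean algebra of its finite and cofinite subsets. Let $E$ be the
rational vector space with a basis consisting of one vector $t$ and of vectors
$e_p$, where $p$ ranges over the two-element subsets of $X$. For $c\in\cB$, let
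$W(c)$ be the span of the $e_p$ with $p\cap c\neq\varnothing$. For finite
$F\subseteq X$, put $s_F=t+\sum_{p\subseteq F}e_p$. Define
\[
H(c)=\begin{cases}
W(c),&\text{if $c$ is finite},\\
W(c)+\QQ\,s_{X\sd c},&\text{if $c$ is cofinite}.
\end{cases}
\]

\begin{lemma}\label{L:H}
$H(\varnothing)=0$, $H(X)=E$, and $H(c\cup c')=H(c)+H(c')$ for all
$c,c'\in\cB$.
\end{lemma}

\begin{proof}
The first two equalities are clear, and so is $W(c\cup c')=W(c)+W(c')$. If $c$
is cofinite, then $s_{X\sd c}-s_{X\sd(c\cup c')}$ belongs to $W(c')$. The same
holds with $c$ and $c'$ exchanged. The third equality follows.
\end{proof}

The next lemma is the only place where we use that $X$ is uncountable. Its
combinatorial part is the simplest case of Kuratowski's free set theorem
\cite{Kura}.

\begin{lemma}\label{L:noindex}
There is no finitely additive map $\iota\colon\cB\to E$ such that $\iota(X)=t$
and $\iota(c)\in H(c)$ for all $c\in\cB$.
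\end{lemma}

\begin{proof}
Suppose that $\iota$ is such a map. For $\alpha\in X$, the vector
$\iota(\{\alpha\})$ is a linear combination of the $e_{\{\alpha,\beta\}}$ with
$\beta$ in a finite set $\Phi(\alpha)$. Take a countably infinite
$Y\subseteq X$. Choose $\beta$ outside $Y\cup\bigcup_{\alpha\in Y}\Phi(\alpha)$,
and then $\alpha\in Y\sd\Phi(\beta)$. Put $p=\{\alpha,\beta\}$.

Let $\ell$ be the linear form on $E$ with $\ell(t)=1$ and $\ell(e_p)=-1$ that
vanishes at the other basis vectors. It vanishes at $\iota(\{\alpha\})$ and
$\iota(\{\beta\})$, by the choice of $\alpha$ and $\beta$. It vanishes on
$H(X\sd p)$, because $s_p=t+e_p$. Hence it vanishes at
$t=\iota(\{\alpha\})+\iota(\{\beta\})+\iota(X\sd p)$, a contradiction.
\end{proof}

Let $C$ be the lattice-ordered group of all maps $X\to\ZZ$ that are constant
outside a finite set. The support of each such map belongs to $\cB$. Order the
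group $G=C\times\QQ\times E$ by declaring $(f,r,k)>0$ if either $f>0$, or $f=0$
and $r>0$. Let $M_X$ be the set of all triples
\[
\bigl(f,\ r,\ k+H(\supp f)\bigr),\qquad\text{where }(f,r,k)\in G^+.
\]
As $H$ is order-preserving, there is a unique addition on $M_X$ for which the
natural map $G^+\to M_X$ is a homomorphism. We shall denote elements of $M_X$ by
their representatives $(f,r,k)$.

\begin{proposition}\label{P:monoid}
$M_X$ is a stably finite, unperforated, conical refinement monoid of
cardinality $|X|$, with order-unit $(1,0,0)$.
\end{proposition}

\begin{proof}
A nonzero element has $(f,r)\neq(0,0)$, so $M_X$ is conical and stably finite.
For $\xi=(f,r,k)$ and $\xi'=(f',r',k')$, we have $\xi\leq\xi'$ if and only if
$f<f'$, or $f=f'$ and $r<r'$, or $\xi=\xi'$. This gives the order-unit. Since
the $E/H(c)$ are torsion-free, it also gives unperforation. The cardinality is
clear.

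We check that $G$ has interpolation. It suffices to consider
$a_0,a_1<b_0,b_1$. Let $f$ be the join of the first coordinates of $a_0$ and
$a_1$. Choose $r\in\QQ$ larger than the second coordinate of every $a_i$ whose
first coordinate is $f$, and smaller than the second coordinate of every $b_j$
whose first coordinate is $f$. This is possible because $a_i<b_j$. Then
$(f,r,0)$ lies between the $a_i$ and the $b_j$. Hence $G^+$ is a refinement
monoid \cite[Proposition~2.1]{Good}.

Now let $\xi_0+\xi_1=\eta_0+\eta_1$ in $M_X$, and lift the four terms to $G^+$.
Let $f_i$ be the first coordinate of $\xi_i$. By Lemma~\ref{L:H}, the two sums
differ by $(0,0,k_0+k_1)$ for some $k_i\in H(\supp f_i)$. Correcting the lift of
$\xi_i$ by $(0,0,k_i)$, we get lifts for which the equation holds in $G^+$. Any
refinement in $G^+$ maps to a refinement in $M_X$.
\end{proof}

\section{The index obstruction}\label{S:Index}

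Suppose throughout this section that $L$ is a lattice with $\Dim L=M_X$. From
the equation
\begin{equation}\label{E:flux}
(1,0,0)+(0,1,0)=(1,0,0)+(0,1,t),
\end{equation}
which holds because $t\in H(X)$, we shall extract a map $\iota$ of the kind
excluded by Lemma~\ref{L:noindex}.

Since $M_X$ is stably finite, $L$ is modular \cite[Proposition~5.6]{WDim}. For
an interval $P$ with $\Delta(P)=(f,r,k)$, we write
\[
f_P=f,\qquad\supp P=\supp f,\qquad\kappa(P)=k+H(\supp P).
\]
We call $P$ \emph{negligible} if $f_P=0$, in which case $\kappa(P)\in E$. We
call $P$ \emph{reduced} if $f_P\leq1$. The pairs $(x,y)$ for which
$[x\wedge y,x\vee y]$ is negligible form a congruence $\theta$ of $L$
\cite[Section~2.1]{WDim}.

\subsection*{Gauges on reduced intervals}

\begin{lemma}\label{L:distr}
Let $x,y,b$ belong to a reduced interval $J$. Then the intervals
\[
P=[(x\wedge b)\vee(y\wedge b),\,(x\vee y)\wedge b],\qquad
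Q=[(x\wedge y)\vee b,\,(x\vee b)\wedge(y\vee b)]
\]
are negligible, and $\Delta(P)=\Delta(Q)$. In particular, $J/\theta$ is
distributive.
\end{lemma}

\begin{proof}
Let $l=(x\wedge y)\vee(x\wedge b)\vee(y\wedge b)$, let $u$ be the dual
expression, and put $z'=(z\wedge u)\vee l$ for $z\in\{x,y,b\}$. By Dedekind's
description of the free modular lattice on three generators,
$\{l,x',y',b',u\}$ is a (possibly trivial) diamond, $P$ is a transpose of
$[l,b']$, and $Q$ is a transpose of $[b',u]$. All edges of a diamond are
projective. Hence $\Delta(P)=\Delta(Q)$ and $2\Delta(P)=\Delta(l,u)\leq\Delta(J)$.
Thus $2f_P\leq1$, so $f_P=0$.
\end{proof}

\begin{definition}
Let $J$ be a sublattice of a reduced interval. A \emph{gauge} on $J$ is a map
$v\colon J\to E$ such that, for all $x,y\in J$,
\begin{itemize}
\item[(G1)] $v(x)+v(y)=v(x\wedge y)+v(x\vee y)$;
\item[(G2)] $v(y)-v(x)=\kappa([x,y])$ if $x\leq y$ and $[x,y]$ is negligible.
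\end{itemize}
We write $v(P)=v(y)-v(x)$ for $P=[x,y]$.
\end{definition}

\begin{lemma}\label{L:patch}
Let $J$ be a sublattice of a reduced interval, let $b\in J$, and let $v_0$ and
$v_1$ be gauges on $\{x\in J\mid x\leq b\}$ and $\{x\in J\mid x\geq b\}$. Then
\[
v(x)=v_0(x\wedge b)+v_1(x\vee b)
\]
is a gauge on $J$. It extends each of $v_0$ and $v_1$ up to an additive constant.
\end{lemma}

\begin{proof}
The last assertion is clear, and (G2) follows from \eqref{E:basic} and
modularity. With $P$ and $Q$ as in Lemma~\ref{L:distr}, the axioms for $v_0$ and
$v_1$ give
\begin{align*}
v_0(x\wedge b)+v_0(y\wedge b)&=
v_0(x\wedge y\wedge b)+v_0((x\vee y)\wedge b)-\kappa(P),\\
v_1(x\vee b)+v_1(y\vee b)&=
v_1((x\wedge y)\vee b)+v_1(x\vee y\vee b)+\kappa(Q).
\end{align*}
Since $\kappa(P)=\kappa(Q)$, adding these equations gives (G1).
\end{proof}

\begin{lemma}\label{L:exist}
Every reduced interval has a gauge.
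\end{lemma}

\begin{proof}
Conditions (G1) and (G2) form a system of linear equations over $\QQ$, with
constants and unknowns in the vector space $E$. Such a system is solvable if
all its finite subsystems are. A finitely generated distributive lattice is
finite. So, by Lemma~\ref{L:distr}, it suffices to find a gauge on every bounded
sublattice $J$ of a reduced interval for which $J/\theta$ is finite. Let $p$ and
$q$ be the bounds of $J$. We argue by induction on the length of $J/\theta$.

If the length is $0$, take $v(x)=\kappa([p,x])$. If it is $1$, put
$v(x)=\kappa([p,x])$ for $x$ congruent to $p$, and $v(x)=-\kappa([x,q])$ for $x$
congruent to $q$. Then (G2) holds. To check (G1), we may assume by symmetry
that $x\leq y$ modulo $\theta$. Then $[x\wedge y,x]$ and $[y,x\vee y]$ are
negligible and have the same value, so (G1) follows from (G2). If the length is
at least $2$, choose $b\in J$ congruent to neither $p$ nor $q$, and apply the
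induction hypothesis and Lemma~\ref{L:patch}.
\end{proof}

\subsection*{Gauges on words}
A \emph{unit word} is a word $w$ such that $\sum_{P\in w}f_P$ is the constant
map~$1$. Its members are reduced. A \emph{gauge} $v$ on $w$ is a choice of a
gauge on each member, and its \emph{mass} is $\|v\|=\sum_{P\in w}v(P)$.
Subintervals of members of $w$ are always regarded as attached to a specified
member, so that $v(P)$ is defined for them.

Let $c\in\cB$. A subdivision of $w$ is \emph{adapted} to $c$ if the support of
each piece is either contained in $c$ or disjoint from $c$. Such subdivisions
exist. This is trivial for $c\in\{\varnothing,X\}$. Otherwise, write
$\Delta(w)=\gamma+\delta$, where the first coordinates of $\gamma$ and $\delta$
are the characteristic functions of $c$ and $X\sd c$, and apply
Lemma~\ref{L:subord}.

\begin{lemma}\label{L:integral}
Let $w$ be a unit word and let $c\in\cB$. Let $g$ be a map with values in an
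abelian group, defined on those subintervals of members of $w$ whose support is
contained in $c$. Suppose that $g$ is additive under subdivision, is invariant
under transpositions within a member, and vanishes on negligible intervals.
Then
\[
\int_cg=\sum\bigl(g(P)\mid P\text{ a piece with }\supp P\subseteq c\bigr)
\]
is the same for all subdivisions of $w$ adapted to $c$.
\end{lemma}

\begin{proof}
A refinement of an adapted subdivision is adapted. It gives the same sum,
because an interval whose support is both contained in $c$ and disjoint from
$c$ is negligible. By the Schreier Refinement Theorem, applied in each member
of $w$, any two subdivisions have refinements whose pieces are matched by
projectivities within the members. Matched pieces have the same support, and
the same value of $g$ if $g$ is defined on them.
\end{proof}

If $v$ is a gauge on $w$ and $\supp P\subseteq c$, then both $v(P)$ and
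$\kappa(P)$ have images in $E/H(c)$. By (G1) and (G2), their difference
satisfies the assumptions of Lemma~\ref{L:integral}. So we may define
\[
\lambda_v(c)=\int_c(v-\kappa)\in E/H(c).
\]

\begin{lemma}\label{L:transport}
Let $w$ and $w'$ be unit words of the same value. For every gauge $v$ on $w$,
there is a gauge $v'$ on $w'$ such that $\|v'\|=\|v\|$ and
$\lambda_{v'}(c)=\lambda_v(c)$ for all $c\in\cB$.
\end{lemma}

\begin{proof}
We may assume that $w'$ is obtained from $w$ by one move. The case (M0) is
trivial. If a member is cut, let $v'$ be the restriction of $v$. The mass does
not change. Neither does $\lambda$, since a subdivision of $w'$ adapted to $c$
is also one of $w$. If two members are concatenated, then Lemma~\ref{L:patch}
gives a gauge $v'$ on $w'$ whose restriction is $v$ up to constants, and the
same argument applies. Finally, since $L$ is modular, the map $x\mapsto x\vee b$
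is an isomorphism from $[a\wedge b,a]$ onto $[b,a\vee b]$. By \eqref{E:basic},
it preserves the value of every subinterval. So, for (M2), we transport $v$ and
the adapted subdivisions along this isomorphism or its inverse.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition~\ref{P:monoid}, the monoid $M_X$ has the stated properties. We
continue to assume that $\Dim L=M_X$. Choose words $w$, $w_0$, $w_1$ of values
$(1,0,0)$, $(0,1,0)$, $(0,1,t)$. By \eqref{E:flux}, $ww_0$ and $ww_1$ are unit
words of the same value. By Lemma~\ref{L:exist}, there is a gauge on $ww_0$.
Transport it to $ww_1$ by Lemma~\ref{L:transport}, and let $v$ and $v'$ be the
restrictions of these two gauges to $w$.

All members of $w_0$ and $w_1$ are negligible. Thus they contribute nothing to
$\lambda$, while $w_0$ contributes $0$ to the mass and $w_1$ contributes $t$.
Consequently,
\[
\|v\|-\|v'\|=t\qquad\text{and}\qquad
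\lambda_v(c)=\lambda_{v'}(c)\quad\text{for all }c\in\cB.
\]
The $E$-valued map $P\mapsto v(P)-v'(P)$ satisfies the assumptions of
Lemma~\ref{L:integral} for every $c$. Put
\[
\iota(c)=\int_c(v-v')\in E.
\]
Then $\iota(X)=\|v\|-\|v'\|=t$. The image of $\iota(c)$ in $E/H(c)$ is
$\lambda_v(c)-\lambda_{v'}(c)=0$, so $\iota(c)\in H(c)$. If $c$ and $c'$ are
disjoint, take a subdivision adapted to $c$ and subdivide it further so that it
is adapted to $c'$. It is then adapted to $c\cup c'$, and a nonnegligible piece
supported in $c\cup c'$ is supported in exactly one of $c$ and $c'$. Hence
$\iota(c\cup c')=\iota(c)+\iota(c')$. This contradicts Lemma~\ref{L:noindex}.

Therefore $M_X$ is not the dimension monoid of any lattice. If $R$ is a regular
ring, then $V(R)$ is isomorphic to the dimension monoid of the lattice of
principal right ideals of $M_2(R)$, by \cite[Proposition~10.31]{WDim}. So $M_X$
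is not isomorphic to $V(R)$ either.
\end{proof}

Theorems B and C together give the following.

\begin{corollary}
For an infinite cardinal $\nu$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] Every conical refinement monoid of cardinality $\nu$ is the
dimension monoid of a lattice.
\item[\rm(ii)] Every conical refinement monoid of cardinality $\nu$ is the
dimension monoid of a modular lattice.
\item[\rm(iii)] $\nu=\aleph_0$.\qed
\end{itemize}
\end{corollary}

\section{Problems and comments}

The lattices of Section~\ref{S:Count} are in general neither bounded nor
complemented. In particular, Theorem~B does not settle the realization problem
for countable monoids by regular rings, for which we refer to \cite{ABCPV}.

\begin{problem}
Is every countable conical refinement monoid with order-unit the dimension
monoid of a bounded modular lattice?
\end{problem}

The monoid $M_X$ is not cancellative, and the proof of Theorem~C depends on
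this through \eqref{E:flux}. On the other hand, the positive cones of dimension
groups of cardinality $\aleph_1$ are dimension monoids, see \cite{WAvoid}.

\begin{problem}
Is every cancellative conical refinement monoid of cardinality $\aleph_1$ the
dimension monoid of a lattice?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABCPV}
P. Ara, J. Bosa, L. Cantier, E. Pardo, and E. Vilalta,
\emph{Super adaptable graphs and the realization problem},
preprint, 2026, arXiv:2609.21420.

\bibitem{ABP}
P. Ara, J. Bosa, and E. Pardo,
\emph{The realization problem for finitely generated refinement monoids},
Selecta Math. (N.S.) \textbf{26} (2020), article 33.

\bibitem{Dobb}
H. Dobbertin,
\emph{Refinement monoids, Vaught monoids, and Boolean algebras},
Math. Ann. \textbf{265} (1983), 473--487.

\bibitem{FGS}
R. Freese, G. Gr\"atzer, and E.\,T. Schmidt,
\emph{On complete congruence lattices of complete modular lattices},
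Internat. J. Algebra Comput. \textbf{1} (1991), 147--160.

\bibitem{Good}
K.\,R. Goodearl,
\emph{Partially Ordered Abelian Groups with Interpolation},
Mathematical Surveys and Monographs \textbf{20}, Amer. Math. Soc., 1986.

\bibitem{HaDi}
M. Hall and R.\,P. Dilworth,
\emph{The imbedding problem for modular lattices},
Ann. of Math. (2) \textbf{45} (1944), 450--456.

\bibitem{Kura}
C. Kuratowski,
\emph{Sur une caract\'erisation des alephs},
Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{WDim}
F. Wehrung,
\emph{The dimension monoid of a lattice},
Algebra Universalis \textbf{40} (1998), 247--411; arXiv:math/0501437.

\bibitem{WNon}
F. Wehrung,
\emph{Non-measurability properties of interpolation vector spaces},
Israel J. Math. \textbf{103} (1998), 177--206.

\bibitem{WJoin}
F. Wehrung,
\emph{From join-irreducibles to dimension theory for lattices with chain
conditions},
J. Algebra Appl. \textbf{1} (2002), 215--242; arXiv:math/0501404.

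\bibitem{WAvoid}
F. Wehrung,
\emph{A $K_0$-avoiding dimension group with an order-unit of index two},
J. Algebra \textbf{301} (2006), 728--747; arXiv:math/0505426.

\bibitem{WBook}
F. Wehrung,
\emph{Refinement Monoids, Equidecomposability Types, and Boolean Inverse
Semigroups},
Lecture Notes in Mathematics \textbf{2188}, Springer, 2017.

\end{thebibliography}

\end{document}
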